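# A short proof of the obstruction theorem for braided zesting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaney, Galindo, Plavnik, Rowell and Zhang determined when an associative zesting of a braided fusion category extends to a braided zesting. We give a short proof of their theorem in full generality. The two obstruction cochains are the scalars by which two hexagons fail, and their cocycle properties follow by expanding a crossing of four objects in two ways. We also prove the construction of the zested category and the theorems on its modular data and braid representations. The modular data are obtained without computing a pivotal structure.

## 1. Introduction

Zesting replaces the tensor product of an $A$-graded braided fusion category by
$$X\odot Y=X\otimes Y\otimes\lambda_{a,b},$$
where $a,b$ are the degrees of $X,Y$ and $\lambda_{a,b}$ is invertible of degree zero. The new associator uses isomorphisms $\nu$, and the new braiding uses further data $(j,t)$. The main theorem of [1] is its obstruction theorem, Theorem 4.15, which decides when $(j,t)$ exists for a given $(\lambda,\nu)$. Its other two theorems, 5.7 and 5.15, compute the modular data and the braid representations. We use the numbering of the arXiv version.

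### Known proofs

* The proof in [1] first assumes equalities between objects that turn $\nu$ and $t$ into scalar cochains. It then sets up a double complex, applies the Hochschild–Serre shuffle identity three times, and cancels the resulting cup products. The modular data come from a diagrammatic computation of the zested Drinfeld isomorphism, pivotal structure and trace.
* Davydov and Nikshych [2, §8.6] obtain an obstruction in Eilenberg–Mac Lane cohomology from their classification of braided extensions by braided monoidal 2-functors. This treats $j=1$ and does not fix $\nu$.
* In [3, Theorem 3.16] the obstructions are interpreted as obstructions to trivializing a group action, in the sense of Galindo [4]. This requires constructing a zested action and a crossed braiding. The comparison with [1] is made for trivial $j$.
* Many zestings are realized by de-equivariantization in [5]. For the universal grading of a modular category, [6] makes the obstructions explicit, relying on [1]. Link invariants of zestings, including the modular data, are computed in [7, 8] using explicit zested duality morphisms.

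### What is new

1. We prove [1, Theorem 4.15] for every faithful grading and arbitrary $j$. The proof needs no reduction to scalar cochains, shuffle identity, cup product, group action or extension theory. The computation that constructs the zested braiding (Lemma 3) also identifies the obstructions. After it, three short identities (Lemma 4) give the theorem.
2. We derive the zested trace and modular data from the multiplicativity of dimensions and the formula for the trace of a self-braiding (Theorem 5).
3. As a by-product, we give a test for the existence of a braided zesting with given $j$ that does not require solving the first obstruction equation (Corollary 7).

No result of [1]–[8] is used. Section 6 explains two points about the printed statements. The second obstruction class depends on a parameter that the notation of [1] suppresses, and the printed $S$-matrix formula has a superfluous sign.

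The principle that the defect of a coherence axiom is a cocycle is classical. For braidings on pointed categories see Joyal–Street [9], Breen [10] and [4]. The straightening in §3 is an algebraic form of the isotopies drawn in [1].

### Standard facts used

The field $k$ is algebraically closed of characteristic zero. We use Mac Lane's coherence and strictness theorems. We also use that a symmetric 2-cocycle on an abelian group with values in $k^\times$ is a coboundary, because $k^\times$ is divisible. Section 5 uses basic properties of ribbon traces, which are listed there.

## 2. Definitions and statement

Let $\mathcal B=\bigoplus_{a\in A}\mathcal B_a$ be a strict fusion category with braiding $\beta$, faithfully graded by a finite abelian group $A$. Write $XY$ for $X\otimes Y$. Unless stated otherwise, $X,Y,Z,W$ are nonzero homogeneous objects of degrees $a,b,c,d$. We identify endomorphisms of simple objects with scalars. Put
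$$h_{L,Z}=\beta_{Z,L}^{-1}:LZ\to ZL .$$

An **associative zesting** consists of invertible objects $\lambda_{a,b}\in\mathcal B_0$ and isomorphisms
$$\nu_{a,b,c}:\lambda_{a,b}\lambda_{a+b,c}\to\lambda_{b,c}\lambda_{a,b+c},$$
with $\lambda_{a,0}=\lambda_{0,a}=\mathbf 1$ and $\nu_{a,0,b}=1$, such that
$$
\begin{aligned}
&(\nu_{b,c,d}\otimes1)(1\otimes\nu_{a,b+c,d})(\nu_{a,b,c}\otimes1)\\
&\qquad=(1\otimes\nu_{a,b,c+d})(h_{\lambda_{a,b},\lambda_{c,d}}\otimes1)(1\otimes\nu_{a+b,c,d}).
\end{aligned}\tag{1}
$$
Fix one. We assume $\lambda_{a,b}\cong\lambda_{b,a}$, as [1] does implicitly. Otherwise no braided zesting exists and the obstructions are undefined.

**The datum $j$.** Let $J=\operatorname{Aut}_\otimes(\mathrm{Id}_{\mathcal B})$, and let $J_0$ be the group of restrictions of its elements to $\mathcal B_0$. The kernel of $J\to J_0$ is $\widehat A=\operatorname{Hom}(A,k^\times)$. Indeed, if $\kappa\in J$ is trivial on $\mathcal B_0$, then $\kappa(X')\kappa(X^*)=1$ for all simple $X,X'\in\mathcal B_a$, so $\kappa$ is constant on each component.

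For invertible $L$, define $\chi_L$ by $\beta_{L,Z}\beta_{Z,L}=\chi_L(Z)\otimes1_L$. The hexagons of $\mathcal B$ give $\chi_L\in J$ and $\chi_{LL'}=\chi_L\chi_{L'}$. Hence $\chi_{a,b}:=\chi_{\lambda_{a,b}}$ is a $J$-valued 2-cocycle. For a function $j:A\to J$, write $\tilde j_a=j_a|_{\mathcal B_0}$ and
$$\omega_j(a,b)=\chi_{a,b}\,j_{a+b}\,j_a^{-1}j_b^{-1}.$$
Set
$$\mathcal S_\lambda=\{\tilde j:A\to J_0\ :\ \tilde j_a\tilde j_b\tilde j_{a+b}^{-1}=\chi_{a,b}|_{\mathcal B_0}\text{ for all }a,b\}.$$
The 2-cocycle $\omega_j$ takes values in $\widehat A$ exactly when $\tilde j\in\mathcal S_\lambda$. Its class $\omega_{\tilde j}\in H^2(A,\widehat A)$ then depends only on $\tilde j$, since two lifts of $\tilde j$ differ by a function $A\to\widehat A$. Every $\tilde j\in\mathcal S_\lambda$ has $\tilde j_0=1$, so it has a lift with $j_0=1$.

To compare with [1], recall that $J=\widehat U$ for the universal grading group $U$ [11, §4.14]. So $J_0$ is the character group of $\ker(U\to A)$. The two "partial obstructions" of [1] vanish exactly when $\mathcal S_\lambda\neq\emptyset$.

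**The obstruction cochains.** Choose any function $j:A\to J$ and any isomorphisms $t_{a,b}:\lambda_{a,b}\to\lambda_{b,a}$. Parallel isomorphisms between invertible objects are proportional. So there are unique scalars $O_1,O_2$ with
$$
\begin{aligned}
&\tilde j_a(\lambda_{b,c})\;\nu_{b,c,a}(1\otimes t_{a,b+c})\nu_{a,b,c}\\
&\qquad=O_1(a|b,c)\;(t_{a,c}\otimes1)\nu_{b,a,c}(t_{a,b}\otimes1),
\end{aligned}\tag{2}
$$
$$
\begin{aligned}
&(t_{a,c}\otimes1)\nu_{a,c,b}^{-1}(t_{b,c}\otimes1)\\
&\qquad=O_2(a,b|c)\;\nu_{c,a,b}^{-1}(1\otimes t_{a+b,c})\nu_{a,b,c}^{-1}.
\end{aligned}\tag{3}
$$
These are the cochains defined by diagrams in [1].

The pair $(j,t)$ is a **braided zesting** if
$$\tilde j\in\mathcal S_\lambda,\qquad O_1=1,\qquad O_2(a,b|c)=\omega_j(a,b)(c),\tag{4}$$
and it is normalized by $j_0=1$ and $t_{a,0}=t_{0,a}=1$. This is [1, Definition 4.1].

**Theorem 1 (obstruction theorem).**

1. Each $O_1(a|-,-)$ is a 2-cocycle. Its class in $H^2(A,k^\times)$ is independent of $j$ and $t$.
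2. Suppose these classes vanish, and let $\tilde j\in\mathcal S_\lambda$. Then $t$ can be chosen so that $O_1=1$. For such $t$, the map $(a,b)\mapsto O_2(a,b|-)$ lies in $Z^2(A,\widehat A)$. Its class $O_2(\lambda,\tilde j)$ is independent of the choice of such $t$.
3. A braided zesting exists if and only if all the classes $[O_1(a|-,-)]$ vanish and $O_2(\lambda,\tilde j)=\omega_{\tilde j}$ for some $\tilde j\in\mathcal S_\lambda$.
4. In that case, for every such $\tilde j$ and every lift $j$ with $j_0=1$, the families $t$ making $(j,t)$ a braided zesting form a torsor over the bicharacters of $A$.

## 3. The zested category and its hexagons

Let $\mathcal B^\lambda$ be the linear category $\mathcal B$ with product and associator
$$X\odot Y=XY\lambda_{a,b},\qquad
\alpha_{X,Y,Z}=(1_{XYZ}\otimes\nu_{a,b,c})(1_{XY}\otimes h_{\lambda_{a,b},Z}\otimes1),$$
extended additively.

A bracketed $\odot$-product of $X_1,\dots,X_n$ is a word in the $X_i$ and some $\lambda$'s. To **straighten** it, use $h$ to move all the $\lambda$'s to the right end, keeping their order. The order of the moves is immaterial, because two moves available at the same time act on disjoint pairs of factors. We straighten a morphism by straightening its source and target.

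**Lemma 2.** $\mathcal B^\lambda$ is a fusion category. The left dual of a simple object $X$ is $\overline X=X^*\lambda_{a,-a}^*$.

*Proof.* Straighten the five arrows of the pentagon. Each becomes $1_{XYZW}$ tensored with the following map.

| Arrow | Map on the $\lambda$'s |
|---|---|
| $\alpha_{X,Y,Z}\odot1$ | $\nu_{a,b,c}\otimes1$ |
| $\alpha_{X,Y\odot Z,W}$ | $1\otimes\nu_{a,b+c,d}$ |
| $1\odot\alpha_{Y,Z,W}$ | $\nu_{b,c,d}\otimes1$ |
| $\alpha_{X\odot Y,Z,W}$ | $1\otimes\nu_{a+b,c,d}$ |
| $\alpha_{X,Y,Z\odot W}$ | $(1\otimes\nu_{a,b,c+d})(h_{\lambda_{a,b},\lambda_{c,d}}\otimes1)$ |

The first row uses that $\nu$ commutes with $h_{-,W}$. The crossing in the last row appears because $\lambda_{a,b}$ passes all of $ZW\lambda_{c,d}$. So the pentagon is (1). The unit is $\mathbf 1$, with identity unit constraints, and the triangle axiom is $\nu_{a,0,b}=1$.

For duals, put $L=\lambda_{a,-a}$ and $L'=\lambda_{-a,a}$. These are isomorphic via $\nu_{a,-a,a}$, so we may choose isomorphisms $p:\mathbf 1\to L^*L$ and $q:L^*XL'\to X$. Set
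$$\mathrm{coev}'=\mathrm{coev}_X\otimes p:\mathbf 1\to X\odot\overline X,\qquad
\mathrm{ev}'=\mathrm{ev}_X(1\otimes q):\overline X\odot X\to\mathbf 1 .$$
By the zigzag identity in $\mathcal B$, the zigzag of these maps on $X$ is a composite of isomorphisms $X\to L^*LX\to L^*XL'\to X$. Rescale $p$ to make it the identity. The other zigzag is a scalar $z$ on the simple object $\overline X$. The first zigzag identity gives $\mathrm{ev}'(z\odot1)=\mathrm{ev}'\ne0$, so $z=1$.

Finally, $X\mapsto\overline X$ is injective, hence bijective, on isomorphism classes of simple objects. So right duals exist too. ∎

This proof uses only that $h$ is a half-braiding on each $\lambda_{a,b}$, compatible with $\nu$. It therefore also covers the associative zestings of [1, §3], where the category need not be braided and the group need not be abelian.

Now let $j$ and $t$ be arbitrary, and define a natural isomorphism
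$$\sigma_{X,Y}=\big((j_a(Y)\otimes1_X)\,\beta_{X,Y}\big)\otimes t_{a,b}:\ X\odot Y\to Y\odot X .$$

**Lemma 3.** For simple $X,Y,Z$,
$$\alpha\,\sigma_{X,Y\odot Z}\,\alpha=O_1(a|b,c)\;(1\odot\sigma_{X,Z})\,\alpha\,(\sigma_{X,Y}\odot1),$$
$$\alpha^{-1}\sigma_{X\odot Y,Z}\,\alpha^{-1}=\frac{\omega_j(a,b)(Z)}{O_2(a,b|c)}\;(\sigma_{X,Z}\odot1)\,\alpha^{-1}(1\odot\sigma_{Y,Z}).$$
In particular, $\sigma$ is a braiding on $\mathcal B^\lambda$ if and only if (4) holds.

*Proof.* After straightening, each arrow is a scalar times the tensor product of a map on $X,Y,Z$ and a map on two $\lambda$'s.

| Arrow | Scalar | On $X,Y,Z$ | On the $\lambda$'s |
|---|---|---|---|
| $\alpha_{X,Y,Z}$ | $1$ | $1$ | $\nu_{a,b,c}$ |
| $\sigma_{X,Y}\odot1_Z$ | $j_a(Y)$ | $\beta_{X,Y}\otimes1$ | $t_{a,b}\otimes1$ |
| $1_X\odot\sigma_{Y,Z}$ | $j_b(Z)$ | $1\otimes\beta_{Y,Z}$ | $t_{b,c}\otimes1$ |
| $\sigma_{X,Y\odot Z}$ | $j_a(Y)j_a(Z)j_a(\lambda_{b,c})$ | $\beta_{X,YZ}$ | $1\otimes t_{a,b+c}$ |
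| $\sigma_{X\odot Y,Z}$ | $j_{a+b}(Z)\chi_{a,b}(Z)$ | $\beta_{XY,Z}$ | $1\otimes t_{a+b,c}$ |

The first three rows follow from the definitions and the naturality of $h$. In the fourth, $X$ crosses $L=\lambda_{b,c}$, and straightening undoes this crossing: $h_{L,X}\beta_{X,L}=1$. In the fifth, with $L=\lambda_{a,b}$, the two crossings combine to $\beta_{L,Z}h_{L,Z}^{-1}=\chi_L(Z)$.

Now compare the two sides of each hexagon, column by column. The maps on $X,Y,Z$ agree because $\beta$ is a braiding. The maps on the $\lambda$'s are those in (2) and (3), respectively. The ratios of the scalars are $j_a(\lambda_{b,c})$ and $\omega_j(a,b)(Z)$, respectively. This proves both formulas.

The last assertion follows, since an element of $J$ that depends only on degrees lies in $\widehat A$. ∎

## 4. Proof of the obstruction theorem

In this section we omit associators. By coherence there is only one way to insert them, and $\sigma$ commutes with them by naturality. We also write $\sigma_{X,Y}$ for $1\odot\sigma_{X,Y}\odot1$.

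Put $P=O_1$. When $\tilde j\in\mathcal S_\lambda$, put $Q(a,b|c)=O_2(a,b|c)/\omega_j(a,b)(c)$. These scalars depend only on degrees. So Lemma 3 extends by additivity to all homogeneous objects:
$$\sigma_{X,Y\odot Z}=P(a|b,c)\,\sigma_{X,Z}\sigma_{X,Y},\tag{H1}$$
$$\sigma_{X\odot Y,Z}=Q(a,b|c)^{-1}\sigma_{X,Z}\sigma_{Y,Z}.\tag{H2}$$
Here (H1) holds for every $j$, and (H2) holds whenever $Q$ is defined.

**Lemma 4.** The functions $P(a|-,-)$ and $Q(-,-|c)$ are 2-cocycles. If $P=1$, then each $Q(a,b|-)$ is a character.

*Proof.* Expand $\sigma_{X,Y\odot Z\odot W}$ by (H1) in the two possible ways. Both results are multiples of the isomorphism $\sigma_{X,W}\sigma_{X,Z}\sigma_{X,Y}$, so
$$P(a|b+c,d)\,P(a|b,c)=P(a|b,c+d)\,P(a|c,d).$$
Expanding $\sigma_{X\odot Y\odot Z,W}$ by (H2) likewise gives
$$Q(a+b,c|d)\,Q(a,b|d)=Q(a,b+c|d)\,Q(b,c|d).$$
If $P=1$, expand $\sigma_{X\odot Y,Z\odot W}$, starting once with (H2) and once with (H1):
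$$\frac{\sigma_{X,W}\,\sigma_{X,Z}\,\sigma_{Y,W}\,\sigma_{Y,Z}}{Q(a,b|c+d)}
=\frac{\sigma_{X,W}\,\sigma_{Y,W}\,\sigma_{X,Z}\,\sigma_{Y,Z}}{Q(a,b|c)\,Q(a,b|d)} .$$
The two middle maps act on disjoint factors of $X\odot Z\odot Y\odot W$, so they commute. Hence the denominators are equal. ∎

**Proof of Theorem 1.** Any other choice of $t$ has the form $u(a,b)\,t_{a,b}$ for a function $u:A\times A\to k^\times$. By (2) and (3), this change multiplies
$$P(a|b,c)\ \text{ by }\ \frac{u(a,b+c)}{u(a,b)\,u(a,c)},\qquad
Q(a,b|c)\ \text{ by }\ \frac{u(a,c)\,u(b,c)}{u(a+b,c)} .\tag{5}$$

*Part 1.* By Lemma 4, $P(a|-,-)$ is a cocycle. By (5), its class is independent of $t$. Changing $j$ multiplies it by $(b,c)\mapsto\kappa(\lambda_{b,c})$ for some $\kappa\in J$. This is a symmetric 2-cocycle, hence a coboundary.

*Part 2.* Fix a lift $j$ of $\tilde j$ with $j_0=1$. By (5), we can make $P=1$ exactly when all the classes $[P(a|-,-)]$ vanish. Do so. Then $Q\in Z^2(A,\widehat A)$ by Lemma 4, and so $O_2=Q\,\omega_j\in Z^2(A,\widehat A)$.

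The rescalings that preserve $P=1$ are those with $u(a,-)\in\widehat A$ for every $a$. These are precisely the $\widehat A$-valued 1-cochains, and by (5) they multiply $Q$ by their coboundaries. So the class of $O_2$ is well defined.

*Part 3.* It follows that we can make $P=Q=1$ exactly when the classes in Part 1 vanish and $[Q]=O_2(\lambda,\tilde j)/\omega_{\tilde j}$ is trivial. The equations $P=Q=1$ are the last two conditions in (4).

The normalization of $t$ is then automatic. Indeed, (H1) and (H2) show that the isomorphisms $\sigma_{X,\mathbf 1}=t_{a,0}$ and $\sigma_{\mathbf 1,X}=t_{0,a}$ are idempotent, so they are identities.

*Part 4.* By (5), a rescaling preserves $P=Q=1$ exactly when $u$ is a bicharacter. ∎

## 5. Modular data and braid representations

Fix a braided zesting $(j,t)$, and let $X,Y$ be simple. Then
$$\sigma_{X,X}=r(X)\,\beta_{X,X}\otimes1,\qquad
\sigma_{Y,X}\sigma_{X,Y}=\mu(X,Y)\,(\beta_{Y,X}\beta_{X,Y})\otimes1,\tag{6}$$
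where the scalars are
$$r(X)=j_a(X)\,t_{a,a},\qquad \mu(X,Y)=j_a(Y)\,j_b(X)\,t_{b,a}t_{a,b}.$$

Suppose $\mathcal B$ has a ribbon twist $\theta$. For $f:A\to k^\times$ with $f(0)=1$, put $\theta'_X=f(a)\theta_X$. For invertible $L$, the twist axiom in $\mathcal B$ gives $\theta_{XYL}=\chi_L(X)\chi_L(Y)\,\theta_{XY}\otimes\theta_L$. So by (6), $\theta'$ is a twist on $\mathcal B^\lambda$ if and only if, for all simple $X,Y$,
$$f(a+b)\,\chi_{a,b}(X)\,\chi_{a,b}(Y)\,\theta_{\lambda_{a,b}}=f(a)f(b)\,\mu(X,Y).\tag{7}$$
It is ribbon if and only if also $\theta'_X=\theta'_{\overline X}$, that is,
$$f(a)=f(-a)\,\chi_{a,-a}(X)\,\theta_{\lambda_{a,-a}}.\tag{8}$$
Conditions (7) and (8) define a **ribbon zesting** in [1].

Taking $b=0$ in (7) gives $j_a(Y)=1$ for all $Y\in\mathcal B_0$. So every ribbon zesting has $j_a\in\widehat A$. Consequently $r$ and $\mu$ depend only on degrees, and we write $r(a)$ and $\mu(a,b)$.

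We use the following facts about any ribbon fusion category [11, §§4.7, 4.8, 8.10; 12, Chapters 2–3]. The trace is linear, cyclic and multiplicative under tensor products. Simple objects have nonzero dimension. For simple $X,Y$,
$$\operatorname{Tr}\beta_{X,X}=\theta_X\dim X,\qquad
S_{X,Y}:=\operatorname{Tr}(\beta_{Y^*,X}\beta_{X,Y^*})=\operatorname{Tr}\big((\beta_{Y,X}\beta_{X,Y})^{-1}\big).\tag{9}$$
The last equality expresses that dualizing the label of a component of the Hopf link reverses its orientation. The $T$-matrix is diagonal with entries $\theta_X$. Primes will refer to $\mathcal B^\lambda$.

**Theorem 5 (modular data).** For a ribbon zesting, put $\varepsilon(a)=f(a)/r(a)$. Then $\operatorname{Tr}'=\varepsilon(a)\operatorname{Tr}$ on endomorphisms of objects of $\mathcal B_a$, and
$$T'_{X,X}=f(a)\,T_{X,X},\qquad S'_{X,Y}=\frac{\varepsilon(a)\,\varepsilon(b)}{\mu(a,b)}\,S_{X,Y}.$$

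*Proof.* Zesting does not change the ribbon category $\mathcal B_0$, so $\dim'=\dim$ there. For simple $X,V\in\mathcal B_a$ we have
$$(VX^*)\odot X=VX^*X=V\odot(X^*X).$$
Apply $\dim'$ and cancel $\dim X^*$ to get $\dim V\,\dim'X=\dim'V\,\dim X$. So $\dim'/\dim$ is a nonzero constant $\eta(a)$ on the simple objects of $\mathcal B_a$. In a semisimple category, a linear cyclic trace is determined by the dimensions of simple objects. Hence $\operatorname{Tr}'=\eta(a)\operatorname{Tr}$ on $\mathcal B_a$.

The equation $\dim'(X\odot Y)=\dim'X\,\dim'Y$ now reads $\eta(a+b)\dim\lambda_{a,b}=\eta(a)\eta(b)$. Therefore
$$\operatorname{Tr}'(s\otimes1_{\lambda_{a,b}})=\eta(a)\,\eta(b)\operatorname{Tr}s\qquad\text{for }s\in\operatorname{End}(XY).\tag{10}$$

Compute $\operatorname{Tr}'\sigma_{X,X}$ once by (9) in $\mathcal B^\lambda$, and once by (6) and (10):
$$f(a)\,\theta_X\,\eta(a)\dim X=r(a)\,\eta(a)^2\,\theta_X\dim X .$$
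Thus $\eta=\varepsilon$. Applying (6) and (10) to the inverse double braiding gives $S'$. The formula for $T'$ is the definition of $\theta'$. ∎

The next theorem needs no twist.

**Theorem 6 (braid representations).** Let $X$ be simple. Straightening identifies the left-bracketed power $X^{\odot n}$ with $X^{\otimes n}\Lambda$, where $\Lambda$ is invertible. Under this identification, each standard generator $s_i$ of the braid group acts as $r(X)\,\rho(s_i)\otimes1_\Lambda$, where $\rho$ is the original representation on $X^{\otimes n}$.

*Proof.* Put $W=X^{\odot(i-1)}$. On the first $i+1$ factors $(W\odot X)\odot X$, the generator acts by $\alpha^{-1}(1_W\odot\sigma_{X,X})\alpha$. Use the first and third rows of the table in Lemma 3, which do not require the first object to be simple. Since $t_{a,a}$ is a scalar, $\nu$ cancels $\nu^{-1}$, leaving $r(X)\,1_W\otimes\beta_{X,X}\otimes1$.

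In the rest of the straightening, each $\lambda$ passes both of these copies of $X$ or neither. These moves commute with $\beta_{X,X}$ by the naturality of $h$. ∎

## 6. Complements

### A direct test

To apply Theorem 1, one must solve $O_1=1$ before computing the class of $O_2$. The following test avoids that step.

**Corollary 7.** Let $j$ satisfy $j_0=1$ and $\tilde j\in\mathcal S_\lambda$. Compute $P$ and $Q$ from any family $t$. Then $j$ is part of a braided zesting if and only if both of the following hold:

* (a) $P(a|b,c)=P(a|c,b)$ for all $a,b,c$;
* (b) $\prod_{i=0}^{n-1}P(a|ic,c)\,Q(ia,a|c)=1$ whenever $n\ge1$ and $na=nc=0$.

In the setting of [6], condition (a) is the test given there for the first obstruction.

*Proof.* Both conditions are invariant under (5). In (b), the two products change by $u(a,c)^{-n}$ and $u(a,c)^{n}$. Both conditions hold when $P=Q=1$, so they are necessary.

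Conversely, (a) lets us arrange $P=1$. Naturality of $\sigma_{X,-}$ with respect to $\sigma_{Y,Z}$, together with (H1), gives
$$\sigma_{Y,Z}\sigma_{X,Z}\sigma_{X,Y}=\sigma_{X,Y}\sigma_{X,Z}\sigma_{Y,Z}.$$
Naturality of $\sigma_{-,Z}$ with respect to $\sigma_{X,Y}$, together with (H2), gives the same equation with its sides divided by $Q(b,a|c)$ and $Q(a,b|c)$, respectively. So $Q$ is symmetric and defines an abelian extension of $A$ by $\widehat A$.

If $a$ has order $n$, the $n$-th power of its standard lift to this extension is the character $\prod_{i=0}^{n-1}Q(ia,a|-)$. By (b), this character is trivial on $\{c:nc=0\}$, so it is an $n$-th power in $\widehat A$. Hence $a$ has a lift of order $n$. Lifting the generators of a cyclic decomposition of $A$ in this way splits the extension. So $[Q]$ is trivial, and Theorem 1 applies. ∎

### The class $O_2$ depends on $\tilde j$

In [1], this class is constructed for a fixed $\tilde j$ but denoted $O_2(\lambda)$. The same $\tilde j$ must be used on both sides of the criterion, as in Theorem 1.

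For example, take the toric code. Its simple objects are $e^xm^y$ with $x,y\in\mathbb Z/2$, and the braiding of $e^xm^y$ with $e^{x'}m^{y'}$ is $(-1)^{xy'}$. Grade it by $y$, and take $\lambda_{1,1}=e$ and $\nu=1$. Both choices $\tilde j_1(e)=\pm1$ lie in $\mathcal S_\lambda$, and both give $\omega_j(1,1)(1)=-1$.

For normalized $t$, the equation $O_1=1$ says $t_{1,1}^2=\tilde j_1(e)$. Then $O_2(1,1|1)=\tilde j_1(e)$, and this value detects the class in $H^2(A,\widehat A)\cong\mathbb Z/2$. So the class depends on $\tilde j$, and a braided zesting exists exactly for $\tilde j_1(e)=-1$.

### The printed $S$-matrix formula

To recover the form used in [1, Theorem 5.7], apply (6) and (10) to the double braiding of $X$ with $\overline Y=Y^*L^*$, where $L=\lambda_{b,-b}$. In $\mathcal B$, this double braiding has trace
$$S_{X,Y}\,\chi_{L^*}(X)\dim L^*=S_{X,Y}\,S_{X,L}/\dim X.$$
Hence
$$S'_{X,Y}=\varepsilon(a-b)\,\dim(\lambda_{a,-b})\,\mu(a,-b)\,\frac{S_{X,Y}\,S_{X,\lambda_{b,-b}}}{\dim X}.$$

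After substituting the definitions of $\varepsilon$ and $\mu$, this is the formula in the arXiv version of [1], except that the printed formula has an extra factor $\dim\lambda_{a-b,b-a}=\pm1$. The two agree when all the $\lambda_{a,b}$ have dimension $1$.

In general the extra factor must be deleted. Take $\mathrm{Vec}_{\mathbb Z/3\times\mathbb Z/2}$ with trivial braiding, generators $g,z$ of orders $3,2$, and twist $\theta_g=1$, $\theta_z=-1$. Then $\dim z=-1$. Grade by $\mathbb Z/3=\{0,1,2\}$. Let $\lambda_{a,b}=z$ when $a+b\ge3$, and $\lambda_{a,b}=\mathbf 1$ otherwise. Take $\nu,j,t$ trivial and $f(a)=(-1)^a$. Conditions (1), (4), (7) and (8) hold.

An invertible object of a ribbon category has dimension $\pm1$. Since $g^2=g\odot g$, we get $S'_{g^2,\mathbf 1}=(\dim'g)^2=1$. The printed formula gives $f(2)\dim\lambda_{2,1}=-1$.

For the universal grading, the function $\varepsilon$ and its relation to $\dim\lambda_{a,b}$ already appear in [8], where traces are computed from explicit zested duality morphisms. What is new in Theorem 5 is its proof.
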